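\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Of}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ai}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Singularities on rational varieties]
{Placing singularities on rational varieties via torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which singularities occur on rational varieties, and we settle
the stable form of this problem: the product of any algebraic singularity
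with a line occurs on a rational variety, and even in every birational
class of that dimension. Without raising the dimension, we show that the
vertex of any affine cone occurs on a rational variety once the cone is
divided by a sufficiently large cyclic group. The same construction embeds
every projective variety as a Cartier divisor, with a linear formal
neighbourhood, into a projective rational variety.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the classical question, for surfaces commonly
associated with Enriques, of which singularities can be found on rational
varieties. A singularity $(Y,y)$ is said to \emph{occur} on a variety $X$
if the complete local ring of $Y$ at $y$ is isomorphic to that of $X$ at
some point. Thus one may change the equations of $Y$ in any way that is
invisible in the completion, and one wants to use this freedom to make the
function field purely transcendental.

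For a first example, let $Y$ be the hypersurface defined by an irreducible
polynomial $f(x_0,\dots,x_n)$ with $f':=\partial f/\partial x_0\neq0$. The
hypersurface
\[
X\ :=\ V\bigl(f-(f')^2\tau\bigr)\ \subseteq\ \Aff^{n+1}\times\Aff^1
\]
is rational, because one can solve for $\tau$. On the other hand, moving
$x_0$ by $f'T$ identifies a formal neighbourhood of $Y\times\{0\}$ in
$Y\times\Aff^1$ with one of $V(\tau)$ in $X$. If $f$ is homogeneous, then
all this is equivariant, and dividing by the torus removes the extra
dimension again. For a cubic form $f$, the outcome is the rational quartic
$V(f-(f')^2)$, which has at the origin the same singularity as $V(f)$.

Here we treat arbitrary varieties $Y$. The example does not carry over
directly. A general projection turns $Y$ into a hypersurface, but it
creates new singularities, and an embedded resolution then returns only
some birational model of $Y$. Instead, we lift a set of generators of the
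coordinate ring of $Y$ to a rational function field and adjoin one further
element. The estimate needed to control the result is given in
Section~\ref{sec:exp}, and the construction itself, for graded algebras,
in Section~\ref{sec:thick} (Theorem~\ref{thm:thick}).

In Section~\ref{sec:sing} we pass to the quotient by the torus. For every
nonnegatively graded algebra with nontrivial grading, the singularities at
the vertex of all sufficiently high Veronese subalgebras occur on rational
varieties (Theorem~\ref{thm:veronese}). We deduce that, for \emph{every}
singularity $(Y,y)$, the product $(Y\times\Aff^1,(y,0))$ occurs in
\emph{every} birational class of dimension $\dim Y+1$
(Theorem~\ref{thm:stable}). Section~\ref{sec:div} uses a different
quotient to embed any projective variety as a Cartier divisor into a
rational one (Theorem~\ref{thm:divisor}). In characteristic zero, a smooth
projective $n$-fold is thus a divisor on a smooth projective rational
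variety; general projection only embeds it into $\PP^{2n+1}$. The last
section contains an effective bound and examples.

We do not decide the unrestricted question: our proofs need either the
additional line or the cyclic quotient. We know of no earlier proof of the
results above beyond special cases such as the hypersurface example.

The freedom in choosing an algebraic model of a given singularity goes
back to Artin~\cite{Ar}. Parameswaran and van Straten~\cite{PvS} used it to
control the class group, whereas we control the function field. Our tools
are classical. Adjoining a quotient of two functions is a dilatation in the
sense of N\'eron~\cite[\S3.2]{BLR}, or an affine modification~\cite{KZ}.
The estimate is Eisenstein's theorem on algebraic power series,
see~\cite{DvdP}. The substitution in the example is the one behind
Tougeron's implicit function theorem~\cite{To}, and the two quotients are
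related by variation of GIT~\cite{Th}.

\tableofcontents

\section{Expansions along a divisor}\label{sec:exp}

We first set up the notation and expand functions along a prime divisor.
The ground field $k$ is algebraically closed, of any characteristic unless
stated otherwise. Varieties are irreducible and reduced, points are closed,
and an \emph{affine algebra} is a finitely generated $k$-algebra without
zero divisors. A \emph{function field} is a finitely generated extension
$K$ of $k$, and a \emph{model} of $K$ is a variety with function field $K$.

\begin{definition}
A \emph{divisor of $K$} is the local ring $\Of\subseteq K$ of a prime
divisor on some normal model of $K$.
\end{definition}

\begin{lemma}\label{lem:hyper}
Let $S$ be an affine algebra of dimension $n$ with quotient field $F$.
Then $k(x_0,\dots,x_n)$ has a divisor $\Of$ with residue field $F$ such
that the $x_i$ belong to $\Of$ and their residues belong to $S$.
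\end{lemma}

\begin{proof}
As $k$ is perfect, a set of generators of $S$ contains a separating
transcendence basis $s_1,\dots,s_n$ of $F$. Choose a primitive element
$s_0$ of $F$ over $k(s_1,\dots,s_n)$. Multiplying it by a nonzero element
of $k[s_1,\dots,s_n]$, we achieve $s_0\in S$. The kernel of
$k[x_0,\dots,x_n]\to S$, $x_i\mapsto s_i$, is a prime ideal of height one,
and we take for $\Of$ the localization at this ideal.
\end{proof}

Now let $\Of$ be any divisor of a function field $K$, with residue field
$F$ and uniformizer $t$.

\begin{lemma}\label{lem:expand}
There is an embedding $\Of\subseteq F[[t]]$, sending $t$ to $t$ and
inducing the identity on $F$, such that every $f\in\Of$ admits a polynomial
$P\in F[t,Z]$ with
\[
P(t,f)\ =\ 0,\qquad \frac{\partial P}{\partial Z}(t,f)\ \neq\ 0 .
\]
\end{lemma}

\begin{proof}
Lift a separating transcendence basis of $F$ to $z_1,\dots,z_r\in\Of$.
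Then $k(z)\subseteq\Of$. By Hensel's lemma, this inclusion extends to a
coefficient field $F\subseteq\widehat{\Of}$, and so
$\widehat{\Of}=F[[t]]$. By Nakayama's lemma, $dz_1,\dots,dz_r,dt$ generate
$\Omega_{\Of/k}$. Hence $K$ is separable algebraic over $k(z,t)$. The
minimal polynomial of $f$, with its denominators cleared, is as required.
\end{proof}

The next statement is Eisenstein's theorem. We include its proof, since we
need it over an arbitrary domain.

\begin{lemma}\label{lem:eisenstein}
Let $S$ be a domain with quotient field $Q$. Suppose that
$f=\sum f_jt^j\in Q[[t]]$ is a simple root of some $P\in Q[t,Z]$. Then
there is a nonzero $g\in S$ with $g^jf_j\in S$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $\nu$ be the order of $\frac{\partial P}{\partial Z}(t,f)$. Write
$f=p+t^{\nu+1}h$, where $p$ is a polynomial of degree at most $\nu+1$ and
$h\in tQ[[t]]$. Then $\frac{\partial P}{\partial Z}(t,p)=t^\nu u(t)$ with
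$u(0)\ne0$. Taylor expansion gives
\[
0\ =\ P(t,p)\ +\ t^{2\nu+1}u(t)\,h\ +\ t^{2\nu+2}h^2H(t,h)
\]
for some $H\in Q[t,Z]$. In particular, $t^{2\nu+2}$ divides $P(t,p)$.
Dividing by $t^{2\nu+1}$ and clearing denominators, we arrive at
\[
c\,h\ =\ t\,\Phi(t,h),\qquad\text{where } 0\ne c\in S,\ \Phi\in S[t,Z].
\]
For $t=cT$ this reads $h=T\,\Phi(cT,h)$. Comparing coefficients
recursively, we find $h\in S[[T]]$. Now take for $g$ the product of $c$ and
a common denominator of $f_1,\dots,f_{\nu+1}$.
\end{proof}

\section{Thickenings}\label{sec:thick}

Our aim here is to realize a given graded algebra as a principal divisor in
another one whose function field is prescribed. All gradings are by $\ZZ$.
For a graded affine algebra $B$, we denote by $K(B)$ the field of quotients
of homogeneous elements of equal degree.

\begin{definition}\label{def:thick}
Let $R$ be a graded affine algebra. A \emph{thickening of $R$ of degree
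$-m$} is a graded affine algebra $B$ with a homogeneous element $\tau$ of
degree $-m$, together with compatible graded isomorphisms
\[
B/\tau^jB\ \cong\ R[T]/(T^j),\qquad j\ge1,\quad \deg T=-m .
\]
\end{definition}

Geometrically, $\Spec R$ is a principal divisor on the $k^*$-variety
$\Spec B$, and its formal neighbourhood is equivariantly a product. We use
the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\rho\colon A\to R$ be a surjection of graded affine algebras with
kernel $\pp$. Let $\tau$ be a quotient of nonzero homogeneous elements of
$A$, of degree $-m$, and set $B:=A[\tau]$. Suppose that
\begin{enumerate}
\item we have $\pp\subseteq\tau B$;
\item there is a homomorphism $\iota\colon B\to R[[T]]$ which maps $B_d$
into $\prod_jR_{d+jm}T^j$, agrees on $A$ with $\rho$ modulo $T$, and sends
$\tau$ to $T$ times a unit.
\end{enumerate}
Then $B$ is a thickening of $R$ of degree $-m$.
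\end{lemma}

\begin{proof}
By (1), the algebra $B/\tau B$ is a quotient of $A/\pp=R$. By (2), it maps
back to $R$, and the composition is the identity. Hence $B/\tau B=R$.
Since $B$ is a domain, $\tau^jB/\tau^{j+1}B$ is a free $R$-module with
basis $\tau^j$. So $\iota$ maps it isomorphically onto
$T^jR[[T]]/T^{j+1}R[[T]]$, and the assertion follows by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:thick}
Let $R$ be a graded affine algebra with $R_d\ne0$ for all $d\gg0$. Let
$\Of$ be a divisor of a function field $K$ with residue field $F=K(R)$.
Then, for all $m\gg0$, there is a thickening $B$ of $R$ of degree $-m$ with
$K(B)=K$. Moreover, we may arrange that $B_0$ contains a given finite set
of elements of $\Of$ whose residues lie in $R_0$.
\end{theorem}

\begin{proof}
Choose a quotient $\chi$ of homogeneous elements of $R$ that has degree
one. Then $R$ is a graded subalgebra of $F[\chi^{\pm1}]$, and every
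homogeneous element of the latter is a quotient of homogeneous elements of
$R$. Let $t$ be a uniformizer of $\Of$, and consider the residue map
\[
\rho\colon\Of[\chi^{\pm1}]\ \to\ F[\chi^{\pm1}] .
\]
Homogeneous elements outside its kernel are units.

We first construct the algebra $A$. Write $\Of$ as a localization of
$k[a_1,\dots,a_p]\subseteq\Of$. Let $A'\subseteq\Of[\chi^{\pm1}]$ be
generated by homogeneous lifts of a finite set of homogeneous generators of
$R$. For each $a\in\{a_1,\dots,a_p,\chi\}$, choose a homogeneous
$b_a\in A'$ with $\rho(b_a)\neq0$ and $\rho(b_aa)\in R$. Let $A$ be
generated over $A'$ by the elements $b_aa$, by $t$, and by the given finite
set. Then $\rho(A)=R$. Let $\pp$ be the kernel of $\rho$ on $A$. Inverting
the homogeneous elements of $A\setminus\pp$ yields all of
$\Of[\chi^{\pm1}]$. In particular, $K(A)=K$. Moreover, the finitely many
generators of $\pp$ become divisible by $t$ in this localization. So there
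is a homogeneous $\varepsilon\in A\setminus\pp$ with
\begin{equation}\label{eq:eps}
\varepsilon\,\pp\ \subseteq\ tA .
\end{equation}

Next we bound denominators. Let $Q=F(\chi)$ be the quotient field of $R$.
By Lemma~\ref{lem:expand}, a homogeneous $a\in A$ of degree $d$ has an
expansion
\[
a\ =\ \sum_{j\ge0}a_{(j)}t^j\ \in\ Q[[t]],\qquad
a_{(j)}\in F\chi^d,\quad a_{(0)}=\rho(a),
\]
which is a simple root of a polynomial over $Q[t]$. Apply
Lemma~\ref{lem:eisenstein} to the finitely many homogeneous generators of
$A$ and multiply the resulting elements. This gives a nonzero $g\in R$ with
$g^ja_{(j)}\in R$ for all $j$ and all generators $a$. Since the $a_{(j)}$
are homogeneous, the same holds for the component of highest degree of $g$.
Thus we may take $g$ homogeneous, and we have
\begin{equation}\label{eq:g}
A\ \subseteq\ R[[t/g]] .
\end{equation}

Now fix a homogeneous $b\in A$ with $\rho(b)=g$. For any homogeneous
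$c\in A\setminus\pp$, put
\[
\gamma:=\varepsilon b^2c,\qquad m:=\deg\gamma,\qquad
\tau:=\frac{t}{\gamma},\qquad T:=\frac{t}{\rho(\gamma)},\qquad
B:=A[\tau].
\]
By the assumption on $R$, every sufficiently large $m$ arises from some
choice of $c$. Clearly $K(B)=K$. It remains to check the two conditions of
Lemma~\ref{lem:criterion}.

The first follows from \eqref{eq:eps}, which gives
$\pp\subseteq(t/\varepsilon)A\subseteq\tau A$. For the second, set
$q:=\rho(\gamma)/g=\rho(\varepsilon)g\rho(c)\in R$. By \eqref{eq:g}, a
homogeneous $a\in A$ of degree $d$ expands as
\[
a\ =\ \rho(a)+\sum_{j\ge1}\bigl(g^ja_{(j)}\bigr)\,q^j\,T^j\ \in\ R[[T]],
\]
and the coefficient of $T^j$ has degree $d+jm$. If $a$ is one of
$\varepsilon$, $b$, $c$, then $\rho(a)$ divides $q$, and therefore
$a/\rho(a)\in1+TR[[T]]$. Taking the product, we see that
$\gamma/\rho(\gamma)$ is a unit of $R[[T]]$. Consequently,
$\tau=T\rho(\gamma)/\gamma$ is $T$ times a unit, and the inclusion
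$B\subseteq R[[T]]$ has the required properties.
\end{proof}

\section{Singularities}\label{sec:sing}

We now divide a thickening by the torus, which takes away the dimension
that was added. Let $R=\bigoplus_{d\ge0}R_d$ be a nonnegatively graded
affine algebra whose degrees generate $\ZZ$. Then $R_d\neq0$ for $d\gg0$.
The torus $k^*$ acts effectively on $Y=\Spec R$, with fixed point set
$\Spec R_0$. The quotient by the $m$-th roots of unity is
\[
Y/\mu_m\ :=\ \Spec R^{(m)},\qquad R^{(m)}\ :=\ \bigoplus_{j\ge0}R_{jm},
\]
and it contains $\Spec R_0$ as well.

\begin{proposition}\label{prop:quotient}
Let $B$ be a thickening of $R$ of degree $-m<0$. Then $B_0$ is an affine
algebra with quotient field $K(B)$. The ideal $\ai:=(\tau B)_0$ satisfies
$B_0/\ai=R_0$, and the completion of $\Spec B_0$ along $V(\ai)$ is
isomorphic to that of $Y/\mu_m$ along $\Spec R_0$.
\end{proposition}

\begin{proof}
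As $B$ is finitely generated, so are $B_0$ and
$\bigoplus_{j\ge0}B_{jm}$. The monoid of degrees occurring in $B$ contains
$-m$ and all large integers, so it equals $\ZZ$. Hence any fraction $a/b$
with $a,b\in B_d$ can be expanded by a nonzero element of $B_{-d}$. This
shows that $K(B)$ is the quotient field of $B_0$.

Set $\ai_j:=(\tau^jB)_0=\tau^jB_{jm}$. Taking degree zero parts in
Definition~\ref{def:thick} gives compatible isomorphisms
\[
B_0/\ai_j\ \cong\ \bigoplus_{i<j}R_{im}T^i\ \cong\
R^{(m)}\big/\bigoplus_{i\ge j}R_{im}.
\]
We have $\ai^j\subseteq\ai_j$. If $\bigoplus_{j\ge 0}B_{jm}$ is generated
over $B_0$ by its pieces with $j\le\delta$, then also
$\ai_{j\delta}\subseteq\ai^j$. So the $\ai_j$ define the $\ai$-adic
topology. For the same reason, the ideals on the right define the adic
topology of the irrelevant ideal of $R^{(m)}$. Passing to the limit
finishes the proof.
\end{proof}

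\begin{theorem}\label{thm:veronese}
Let $Y=\Spec R$ be as above. For all $m\gg0$, there is a projective
rational variety of the same dimension as $Y$ on which the singularities of
$Y/\mu_m$ at all points of $\Spec R_0$ occur.
\end{theorem}

\begin{proof}
The field $K(R)$ has transcendence degree $\dim Y-1$. By
Lemma~\ref{lem:hyper}, it is the residue field of a divisor of a rational
function field $K$ of transcendence degree $\dim Y$.
Theorem~\ref{thm:thick} provides a thickening $B$ with $K(B)=K$. By
Proposition~\ref{prop:quotient}, any projective closure of $\Spec B_0$ is
as claimed.
\end{proof}

\begin{corollary}\label{cor:only}
Let $k$ have characteristic zero, let $Z$ be a smooth projective variety
and $L$ an ample line bundle on $Z$. For all $m\gg0$, there is a normal
projective rational variety that is smooth outside a single point and has
there the singularity of the cone
$\Spec\bigoplus_{j\ge0}\Gamma(Z,L^{jm})$ at its vertex.
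\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:veronese} to the section ring of $L$. We obtain a
point $x$ on a projective rational variety $X$. The cone is normal and
smooth outside the vertex. Both properties can be read off from the
complete local ring, so they hold for $X$ near $x$. Thus the singular
points of $X$ other than $x$ form a closed set. By~\cite{Hi}, blowing up an
ideal sheaf with cosupport in this set resolves them.
\end{proof}

A polynomial ring in one variable is isomorphic to its Veronese
subalgebras. This observation leads to the solution of the stable problem.

\begin{theorem}\label{thm:stable}
Let $Y$ be any variety, $y\in Y$ a point, and $K'$ any function field of
transcendence degree $\dim Y+1$. Then there are a projective model $X$ of
$K'$ and a point $x\in X$ with
\[
\widehat{\Of}_{X,x}\ \cong\ \widehat{\Of}_{Y,y}[[T]] .
\]
\end{theorem}

\begin{proof}
We may assume $Y=\Spec S$. Put $n:=\dim Y$ and $R:=S[u]$, with $S$ in
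degree zero and $\deg u=1$. Choose a divisor of $K=k(x_0,\dots,x_n)$ as in
Lemma~\ref{lem:hyper}. Theorem~\ref{thm:thick} gives a thickening $B$ of
$R$, of some degree $-m<0$, with $K(B)=K$ and $x_0,\dots,x_n\in B_0$. Hence
we have a birational morphism
\[
\pi\colon X_0:=\Spec B_0\ \to\ \Aff^{n+1}.
\]
Since $R^{(m)}=S[u^m]$, Proposition~\ref{prop:quotient} provides a point
$p\in X_0$ with complete local ring $\widehat{\Of}_{Y,y}[[T]]$. This
settles the case of a rational field $K'$.

In general, a separating transcendence basis of $K'$ yields a model $V$ of
$K'$ that is finite and \'etale over a nonempty open subset
$U\subseteq\Aff^{n+1}$. Composing $\pi$ with a translation, we achieve
$\pi(p)\in U$. The scheme $X_1:=\pi^{-1}(U)\times_UV$ is finite and \'etale
over the variety $\pi^{-1}(U)$, and its generic fibre is $\Spec K'$. So
$X_1$ is a quasiprojective model of $K'$, and any point of $X_1$ over $p$
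has the desired complete local ring. Take for $X$ a projective closure of
$X_1$.
\end{proof}

By Artin's approximation theorem~\cite[Cor.~2.6]{Ar}, the isomorphic
complete local rings in this section come with common \'etale
neighbourhoods. Over $\CC$, the analytic germs are therefore isomorphic as
well.

\section{Divisors}\label{sec:div}

Besides $\Spec B_0$, a thickening has the quotient
$\Proj\bigoplus_{d\ge0}B_d$. It retains the divisor defined by $\tau$, and
this gives a global statement.

\begin{theorem}\label{thm:divisor}
Let $Y$ be a projective variety and $L$ an ample line bundle on $Y$. Let
$K$ be a function field having a divisor with residue field $k(Y)$, for
example the rational function field of transcendence degree $\dim Y+1$.
Then, for all $m\gg0$, the following hold.
\begin{enumerate}
\item Some projective model $X$ of $K$ contains $Y$ as a Cartier divisor
whose formal neighbourhood is isomorphic to that of the zero section in the
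total space of $L^{-m}$.
\item If $Y$ is smooth and $k$ has characteristic zero, then $X$ can be
chosen smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R:=\bigoplus_{d\ge0}\Gamma(Y,L^d)$, and let $B$ be a thickening of
degree $-m$ with $K(B)=K$. Consider the products $f=f_1f_2$ of nonzero
homogeneous elements of $B$ with $\deg f_1-1=\deg f_2>0$. The affine
varieties $U_f:=\Spec(B_f)_0$ cover an open subset $U$ of
$\Proj\bigoplus_{d\ge0}B_d$, and $U$ is a quasiprojective model of $K$.

The element $u:=f_1/f_2$ is a unit of degree one in $B_f$. So
$(\tau^jB_f)_0$ is generated by $(\tau u^m)^j$, and the functions
$\tau u^m$ define an effective Cartier divisor $D$ on $U$. Let $\bar f$ be
the image of $f$ in $R$. In $R[T]/(T^j)$, the image of $f$ differs from
$\bar f$ by a nilpotent element. Therefore the coordinate ring of
$jD\cap U_f$ is
\[
\bigl(B_f/\tau^jB_f\bigr)_0\ \cong\ \bigl(R_{\bar f}[T]/(T^j)\bigr)_0
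\ =\ \bigoplus_{i<j}\Gamma\bigl(Y_{\bar f},L^{im}\bigr)\,T^i .
\]
These isomorphisms are compatible with each other, and the sets
$Y_{\bar f}$ cover $Y$, because $L^d$ is globally generated for all
$d\gg0$. Hence $D\cong Y$, with the asserted formal neighbourhood. Being
complete, $D$ stays closed in a projective closure $X$ of $U$. This proves
(1).

If $Y$ is smooth, then $X$ is smooth along the Cartier divisor $D$. A
projective resolution of $X$ that is an isomorphism over the smooth
locus~\cite{Hi} gives (2).
\end{proof}

\begin{corollary}
Let $Y$ be a smooth complex projective variety of dimension $n\geq 1$. Then
the bounded derived category of $Y$ is a semiorthogonal component of that
of a smooth projective rational variety of dimension $n+2$. If
$h^{n,0}(Y)\ne0$, then no smaller dimension is possible.
\end{corollary}

\begin{proof}
Take a smooth rational $X$ as in Theorem~\ref{thm:divisor}, blow up
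$X\times\PP^1$ along $Y\times\{0\}$, and apply Orlov's formula~\cite{Or}.
A smooth projective rational variety $X'$ of dimension at most $n+1$ has
$h^{p,q}(X')=0$ whenever $|p-q|=n$. This follows from $h^{p,0}(X')=0$ for
$p>0$, using Hodge symmetry and Serre duality. So the Hochschild homology
of $X'$ vanishes in degrees $\pm n$. If $h^{n,0}(Y)\neq0$, then that of $Y$
does not. Since Hochschild homology is additive for semiorthogonal
decompositions~\cite{Ku}, the second assertion follows.
\end{proof}

\section{Bounds and examples}\label{sec:ex}

For polarized varieties, the thickening can be written down explicitly.
This shows that the threshold for $m$ is at most linear in the degree,
regardless of the dimension and the singularities. From now on, $k$ has
characteristic zero.

\begin{proposition}\label{prop:bound}
Let $Y\subseteq\PP^N$ be a projective variety of degree $d$, and let $R$ be
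its homogeneous coordinate ring or the section ring of $\Of_Y(1)$. For
every $m\ge\max(1,2d-3)$, there is a thickening $B$ of $R$ of degree $-m$
such that $K(B)$ is rational.

In particular, Theorem~\ref{thm:veronese} holds for $R$ and these $m$. So
do Corollary~\ref{cor:only} and the rational case of
Theorem~\ref{thm:divisor}, for $L=\Of_Y(1)$.
\end{proposition}

\begin{proof}
Let $n:=\dim Y$. General linear forms define a graded homomorphism
\[
P:=k[x_0,\dots,x_{n+1}]\ \to\ R,\qquad p\ \mapsto\ \bar p,
\]
such that $R$ is finite of degree $d$ over $k[x_1,\dots,x_{n+1}]$ and
$\bar x_0$ is a primitive element. The kernel is generated by a form $f$ of
degree $d$ that is monic in $x_0$. Put $f':=\partial f/\partial x_0$. By
the classical formula for the trace dual, compare~\cite[III, \S6]{Se}, the
ideal $\bar f'R$ lies in the image of $P$.

Choose homogeneous generators $y_0=1,y_1,\dots,y_r$ of the $P$-module $R$,
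and homogeneous $a_i\in P$ with $\bar a_i=\bar f'y_i$, where $a_0=f'$. Set
$z_i:=a_i/f'$ and $A:=P[z_1,\dots,z_r]$. We have a surjection
$\rho\colon A\to R$ with $\rho(z_i)=y_i$. Its kernel $\pp$ is generated by
elements of the forms
\[
\sum_lp_lz_l\qquad\text{and}\qquad z_iz_j-\sum_lp_{ijl}z_l,
\qquad\text{where } p_l,\,p_{ijl}\in P .
\]
Indeed, modulo relations of the second kind, every element of $A$ is a
$P$-linear combination of the $z_l$. Multiplying any of these generators by
$(f')^2$ gives an element of $P$ that vanishes in $R$. Thus
$(f')^2\pp\subseteq fA$. With $c:=x_1^{\,m-2d+3}$, put
\[
\tau\ :=\ \frac{f}{(f')^3c},\qquad B\ :=\ A[\tau].
\]
Then $\deg\tau=-m$ and $\pp\subseteq\tau B$, and $K(B)=K(P)$ is rational.

Define a graded homomorphism $\iota\colon P\to R[T]$, where $\deg T=-m$, by
\[
x_0\ \mapsto\ \bar x_0+(\bar f')^2\bar c\,T,\qquad
x_i\ \mapsto\ \bar x_i\quad\text{for } i\ge1 .
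\]
Taylor expansion shows
\begin{align*}
\iota(f')\ &\in\ \bar f'\,\bigl(1+TR[T]\bigr),\\
\iota(a_i)\ &\in\ \bar f'\,\bigl(y_i+TR[T]\bigr),\\
\iota(f)\ &\in\ (\bar f')^3\bar c\,T\,\bigl(1+TR[T]\bigr).
\end{align*}
Hence $\iota$ extends to a homomorphism $B\to R[[T]]$ that sends $z_i$ into
$y_i+TR[[T]]$ and $\tau$ to $T$ times a unit. Now
Lemma~\ref{lem:criterion} applies. The last assertions follow, because
their proofs use $m\gg0$ only to obtain the thickening.
\end{proof}

\begin{example}
Let $R=k[x_0,\dots,x_{n+1}]/(f)$, where $f$ is an irreducible form of
degree $d\ge 2$ that is monic in $x_0$. Then we may take $A=P$ in the
preceding proof, and one factor $f'$ can be saved. For $m\ge\max(1,d-2)$,
put $c:=x_1^{\,m-d+2}$ and use
\[
\tau\ =\ \frac{f}{(f')^2c},\qquad
\iota(x_0)\ =\ \bar x_0+\bar f'\bar c\,T .
\]
Thus the vertex of the cone over $(V(f),\Of(m))$ occurs on a rational
variety for all these $m$. If $d=3$ and $m=1$, then $B_0$ is generated by
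the elements $\xi_i=x_i\tau$, and they satisfy $f(\xi)=f'(\xi)^2$. This is
the quartic of the introduction.
\end{example}

\begin{example}
Let $Z$ be an abelian variety of dimension $g\geq 2$, embedded by a very
ample line bundle $L$ of degree $d$. For $m\ge2d-3$, we obtain a smooth
projective rational variety of dimension $g+1$ that contains $Z$ with
normal bundle $L^{-m}$. We also obtain a normal projective rational variety
of dimension $g+1$ whose only singularity is the cone over $(Z,L^m)$.
\end{example}

\begin{example}
By~\cite[Theorems~3.1 and~3.4]{AH}, a normal affine variety with an
effective torus action has the form
\[
X(\mathcal D)\ =\ \Spec\bigoplus_{u\in\sigma^\vee\cap M}
\Gamma\bigl(Z,\mathcal D(u)\bigr).
\]
Here $M$ and $N$ are dual lattices, and $\mathcal D$ is a proper polyhedral
divisor on a variety $Z$ with tail cone
$\sigma\subseteq N\otimes\mathbb Q$. Suppose $\sigma\ne0$, and choose a
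primitive lattice vector $v\in\sigma$. Then $u\mapsto\langle u,v\rangle$
defines a nonnegative grading whose degrees generate $\ZZ$. Its $m$-th
Veronese subalgebra is described by the same $\mathcal D$, read in the
finer lattice $N+\ZZ\,v/m$. By Theorem~\ref{thm:veronese}, for $m\gg0$ the
singularities of this variety at all points fixed by $v$ occur on a
rational variety, whatever the base $Z$ may be.
\end{example}

\end{document}
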